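\documentclass[reqno,11pt,a4paper,oneside]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\LARGE The Width and the Height of the Explosive Transition\\ in the Half-Restricted Process
\vspace{6mm}

\small
\begin{minipage}{0.82\linewidth}
\textsc{Abstract.}
In the Erd\H os-R\'enyi process, and in every Achlioptas process, the giant component emerges continuously. The half-restricted process behaves differently. Each of its steps joins a uniformly random vertex to a random one of the $\lfloor\beta n\rfloor$ vertices in smallest components. Panagiotou, Sp\"ohel, Steger and Thomas proved that for $\beta<1$ its largest component grows from polylogarithmic size to size at least $(1-\beta-o(1))n$ within $o(n)$ steps. We determine the width and the height of this jump. For every $K=o(n)$ we find, up to constant factors, the number of steps in which the largest component grows from $K$ to $(1-\beta)n$. For $K=\sqrt n$ it is $\Theta(\sqrt n\,\ln n\,\ln\ln n)$, and for $K=\eps n$ with small $\eps>0$ it is only of order $\ln\ln n$. The jump ends at $(1-\beta)n+\Theta(n/\ln\ln n)$. We also show that the rescaled size of the largest component has a deterministic limit with a single discontinuity, of height exactly $1-\beta$.
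\end{minipage}
\end{center}
\vspace{4mm}

\section{Introduction}

The study of phase transitions in random graphs goes back to Erd\H os and R\'enyi \cite{ER}. Write $L_1(G)$ for the number of vertices in a largest component of $G$, and $G_{n,m}$ for a uniformly random graph with $m$ edges on $[n]:=\{1,\dots,n\}$. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$.

\begin{theorem}[\cite{ER}]
Let $t>0$ be fixed. Then a.a.s.\ $L_1(G_{n,\lfloor tn\rfloor})$ is $O(\ln n)$ if $t<1/2$, and $\Theta(n)$ if $t>1/2$.
\end{theorem}

If the edges are inserted one at a time, a giant component therefore appears after about $n/2$ steps. It does so continuously: $L_1(G_{n,\lfloor tn\rfloor})/n$ converges in probability to a continuous function of $t$.

In an \emph{Achlioptas process}, a rule chooses one of two random edges in each step. Such a choice can move the transition \cite{BF,SW}. On the basis of simulations, Achlioptas, D'Souza and Spencer \cite{ADS} conjectured that it can also make the transition discontinuous, or \emph{explosive}: under the product rule, the largest component should grow from $\sqrt n$ to $n/2$ in at most $2n^{2/3}$ steps. Riordan and Warnke \cite{RW} disproved this. They showed that the transition is continuous for every rule that joins vertices from a random sample of bounded size.

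Discontinuous transitions do occur outside this class, for instance if the number of choices grows with $n$ \cite{RW,WD}. Panagiotou, Sp\"ohel, Steger and Thomas \cite{PSST} found a particularly simple example, the \emph{half-restricted process}, in which one endpoint of each new edge has to lie in one of the smaller components. Their theorem bounds the duration of the jump from above and its height from below. As far as we know, neither the true duration nor the true height has been determined, and it has not been shown that the jump occurs at a deterministic rescaled time. We settle these three questions.

\section{Our Results}

Fix $0<\beta<1$. The half-restricted process $(\cR(T))_{T\ge0}$ starts from the empty graph on $[n]$. Order the vertices of $\cR(T)$ by the sizes of their components, smallest first, with ties broken lexicographically. The first $\lfloor\beta n\rfloor$ of them form the \emph{restricted set} $R(T)$. In step $T+1$ we choose an \emph{unrestricted} vertex $v\in[n]$ and a \emph{restricted} vertex $w\in R(T)$, uniformly and independently, and add the edge $vw$ unless it is a loop or already present.

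We abbreviate $L_1(T):=L_1(\cR(T))$, and let $\alpha(T)$ be the largest size of a component that meets $R(T)$. Define
\begin{gather*}
T_C:=\min\{T:\alpha(T)\ge C\},\qquad \tau_K:=\min\{T:L_1(T)\ge K\},\\
\tau:=\min\{T:L_1(T)>\lceil(1-\beta)n\rceil\}.
\end{gather*}
The step $T_C$ is the same as in \cite{PSST}, where the following is proved. (We quote the arXiv version, which is the one available to us.)

\begin{theorem}[\cite{PSST}]\label{thm:old}
If $(\ln n)^{1.02}\le K\le n$, $1\ll C\ll\ln K$ and $\eps>0$, then a.a.s.\ $L_1(T_C)\le K$ and $L_1(T_C+n/\ln C)\ge(1-\eps)(1-\beta)n$.
\end{theorem}

The number of steps allowed here always exceeds $n/\ln\ln n$. A comment in the source file of \cite{PSST} suggests replacing $\ln C$ by any function that is $o(\sqrt C)$, which would still leave more than $n/\sqrt{\ln n}$ steps. Our main result gives matching upper and lower bounds over the whole sublinear range of $C$. Unless stated otherwise, constants, including those implicit in $O$, $\Omega$ and $\Theta$, depend only on $\beta$.

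\begin{theorem}[Main Result]\label{thm:main}
Let $0<\beta<1$. There is a constant $C_0$ such that for every $C=C(n)$ with $C_0\le C\ll n$, and every integer $h=h(n)$ with $\ln\ln n\le h\ll n$, a.a.s.
\begin{itemize}
\item[(i)] $L_1(T_C)=\Theta\big(C\ln(n/C)\big)$,
\item[(ii)] $\tau-T_C=\Theta\big((n/C)\ln\ln C\big)$, and
\item[(iii)] $L_1(\tau+h)=(1-\beta)n+\Theta\big(n/\ln\ln(n/h)\big)$.
\end{itemize}
\end{theorem}

This determines the width of the transition for every starting size. Put $\ell(x):=\ln\ln(x+16)$.

\begin{corollary}\label{cor:window}
\begin{itemize}
\item[(i)] If $\ln n\le K\ll n$, then a.a.s.
\[
\tau-\tau_K=\Theta\Big(\frac nK\cdot\ln\frac nK\cdot\ell\Big(\frac K{\ln n}\Big)\Big).
\]
\item[(ii)] If $0<\eps<(1-\beta)/2$ is fixed and $\omega=\omega(n)\to\infty$, then a.a.s.
\[
\omega^{-1}\ln\ln n\le\tau-\tau_{\eps n}\le\omega\ln\ln n .
\]
\end{itemize}
\end{corollary}

For example, $\tau-\tau_K$ has order $n\ln\ln\ln n/\ln n$ for $K=(\ln n)^2$, and order $\sqrt n\,\ln n\,\ln\ln n$ for $K=\sqrt n$. For $K\le\ln n$ it has order $n$, by (i) and the bound $\tau=O(n)$ of Lemma~\ref{lem:lower}. Our last result describes the process on the linear time scale.

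\begin{theorem}\label{thm:limit}
There are a constant $t_c\in(0,\infty)$ and a function $f:[0,\infty)\to[0,1]$ such that, in probability, $\tau/n\to t_c$ and $L_1(\lfloor tn\rfloor)/n\to f(t)$ for every $t\ne t_c$. The function $f$ vanishes on $[0,t_c)$, is continuous on $[t_c,\infty)$, and satisfies $f(t_c)=1-\beta$. For every sufficiently small fixed $\eps>0$,
\[
f(t_c+\eps)=1-\beta+\Theta\Big(\frac1{\ln\ln(1/\eps)}\Big)
\quad\text{and a.a.s.}\quad
L_1(\lfloor(t_c-\eps)n\rfloor)=\Theta\Big(\frac{\ln\ln(1/\eps)}{\eps}\,\ln n\Big).
\]
\end{theorem}

In particular, the constant $1-\beta$ in Theorem~\ref{thm:old} is optimal. The bound $2n^{2/3}$ conjectured in \cite{ADS} for the product rule holds for the half-restricted process exactly when $\beta\le1/2$. Both $t_c$ and $f$ are determined by the equations \eqref{eq:ode} below. We do not determine the leading constants in the $\Theta$-estimates.

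Here is an informal explanation of the double logarithm. Suppose that $\alpha$ is about $k$, and that a fraction $\delta$ of the restricted vertices lie in components of size comparable to $k$. Doubling $\alpha$ then takes about $n/(k\delta)$ steps. A component of size $k$ stays untouched for that long with probability $\e^{-\Theta(1/\delta)}$. The components left behind in this way take up room in the restricted set, so each doubling lowers $\delta$ by $\e^{-\Theta(1/\delta)}$. After $j$ doublings $\delta$ has order $1/\ln j$, that is, $1/\ln\ln k$.

Several of our tools come from earlier work. That many vertices in large components quickly produce a giant (Lemma~\ref{lem:merge}) is used in \cite{FL,PSST,RW}. Counting the untouched components over many scales is the central idea of Riordan and Warnke \cite[Section~2]{RW}, and we use it in Lemma~\ref{lem:upper}. The passage from small components to the giant in Section~\ref{sec:limit} follows the plan of their Theorem~3. Tracking the susceptibility is standard, see \cite{SW}, and a change of time scale is also important for the mean-field model in \cite{MNP}. The main new ingredients are the control of all scales up to $o(n)$ in Lemma~\ref{lem:clock}, and the two-sided estimate of $\delta$ in Lemmas~\ref{lem:duration}--\ref{lem:upper}.

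\section{Proof of the Main Result}

We begin with notation and three lemmas on short stretches of the process. Throughout, $n$ is large, $\gamma:=1-\beta$ and $b:=\lfloor\beta n\rfloor$, so that $n-b=\lceil\gamma n\rceil$. Let $c_T(x)$ be the size of the component of $x$ in $\cR(T)$, and let $N_{>s}(T)$ be the number of vertices $x$ with $c_T(x)>s$. Define
\[
m(T):=\frac1b\sum_{x\in R(T)}c_T(x),\qquad
D(s,T):=\frac{|\{x\in R(T):c_T(x)>s\}|}{n}=\frac{\max\{0,N_{>s}(T)-(n-b)\}}{n}.
\]
The quantities $\alpha(T)$, $m(T)$ and $D(s,T)$ are nondecreasing in $T$, and $D(s,T)$ is nonincreasing in~$s$. We have
\begin{equation}\label{eq:m}
sD(s,T)\le m(T)\le\alpha(T).
\end{equation}
If $s<\alpha(T)$, then $N_{>s}(T)>n-b\ge\gamma n$, and every component of size at most $s$ lies inside $R(T)$.

We use the Chernoff bound in the following form. If each of $h$ steps succeeds with conditional probability at least $p$, then there are more than $hp/2$ successes, except with probability at most $\e^{-hp/8}$. If the bound $p$ is only valid up to a stopping time, we count all later steps as successes.

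In the next three lemmas $T$ is a stopping time, and probabilities are conditional on the process up to step $T$. Put $\kappa:=8/\beta$.

\begin{lemma}\label{lem:survive}
Let $0<s\le n/2$ and $\eps>0$, let $h\ge1$ be an integer, and let $\cB$ be a family of components of $\cR(T)$ of size at most $s$.
\begin{itemize}
\item[(a)] Suppose that $s<\alpha(T)$. Let $Y$ be the total size of the members of $\cB$ that lie in components of size at most $s$ in $\cR(T+h)$, and let $\mu:=\sum_{B\in\cB}|B|\e^{-\gamma|B|h/n}$. Then $\E[Y]\le\mu$ and $\Pr[Y\ge\mu+\eps n]\le s/(\eps^2n)$.
\item[(b)] Except with probability $O(s/(\eps^2n)+1/h)$, the members of $\cB$ that are still components of $\cR(T+h)$ have total size at least $\sum_{B\in\cB}|B|\e^{-\kappa|B|h/n}-\eps n$.
\item[(c)] Suppose that $s<\alpha(T)$, and let $H\ge h$ be an integer. Except with probability $O(s/(\eps^2n)+1/h)$,
\[
D(s,T+H)-D(s,T)\le\frac{\kappa H}{\gamma h}\big(D(s,T+h)-D(s,T)+2\eps\big).
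\]
\end{itemize}
\end{lemma}

\begin{proof}
We generate the steps after $T$ from independent uniform \emph{proposals} $(v,w)\in[n]^2$. A proposal becomes the next step if $w$ is currently restricted, and is rejected otherwise.

Suppose that each $B\in\cB$ is assigned a target, that the targets are disjoint, and that we perform $M$ independent, identically distributed trials. Two targets with hitting probabilities $p$ and $p'$ are both missed with probability $(1-p-p')^M\le(1-p)^M(1-p')^M$. So the total size of the sets $B$ whose target is missed has variance at most $\sum_B|B|^2\le sn$.

For (a), let $U$ be the set of vertices in components of size greater than $s$ in $\cR(T)$, so $|U|\ge\gamma n$. Take $U\times B$ as the target of $B$, and the first $h$ proposals as trials. If a proposal in $U\times B$ is accepted, then $B$ is joined to $U$. If it is rejected, then $B$ already lies in a component of size at least $\alpha(T)>s$. Hence $Y$ is at most the total size of the sets whose target is missed. This has mean at most $\mu$, and Chebyshev's inequality gives (a).

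For (b), note that each proposal is accepted with probability $b/n$. Except with probability $O(1/h)$, at least $h$ of the first $\lfloor2h/\beta\rfloor$ proposals are accepted. Take the at most $4h/\beta$ vertices in these proposals as trials, and $B$ as its own target. It is missed with probability at least $(1-|B|/n)^{4h/\beta}\ge\e^{-\kappa|B|h/n}$, and Chebyshev's inequality gives (b).

For (c), let $\cB$ consist of all components of size at most $s$. Outside the exceptional events of (a) and (b),
\begin{align*}
n\big(D(s,T+h)-D(s,T)\big)&\ge\textstyle\sum_B|B|(1-\e^{-\gamma|B|h/n})-\eps n,\\
n\big(D(s,T+H)-D(s,T)\big)&\le\textstyle\sum_B|B|(1-\e^{-\kappa|B|H/n})+\eps n.
\end{align*}
Now use $1-\e^{-qx}\le q(1-\e^{-x})$, valid for $x\ge0$, with $q=\kappa H/(\gamma h)\ge1$.
\end{proof}

\begin{lemma}\label{lem:merge}
If $s>0$ and $D(s,T)\ge\delta>0$, then $\Pr\big[\tau>T+\lceil4n/(\gamma\delta s)\rceil\big]\le\e^{-n/(4s)}$.
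\end{lemma}

\begin{proof}
The sum of $\min\{1,|B|/s\}$ over all components $B$ is at most $n/s$. It never increases, and it drops by $1$ whenever two components of size greater than $s$ merge. So there are at most $n/s$ such mergers.

Consider a graph $\cR(T')$ with $T\le T'<\tau$, and let $V$ be the union of its components of size at least $\alpha(T')>s$. Then $|V|>n-b\ge L_1(T')$, so $V$ contains at least two components. A component that meets $R(T')$ has size at most $\alpha(T')$, and thus covers at most half of $V$. Therefore the next step merges two components of size greater than $s$ with probability at least $\delta\gamma/2$. The Chernoff bound completes the proof.
\end{proof}

\begin{lemma}\label{lem:after}
If $T\ge\tau$, $k\le\gamma n/2$ and $h\ge0$, then $\E\big[\max\{0,N_{>k}(T)-L_1(T+h)\}\big]\le n\e^{-\gamma kh/n}$.
\end{lemma}

\begin{proof}
Fix a vertex $y$ with $c_T(y)>n-b$ and a vertex $x$ with $c_T(x)>k$. It suffices to show that, while the components of $x$ and $y$ differ, each step merges them with probability at least $\gamma k/n$. If the component of $x$ is not a largest one, then it is entirely restricted, and the claim follows. Otherwise both components have more than $n-b$ vertices. As only $n-b$ vertices lie outside the restricted set, one of the two has at least $(n-b)/2\ge k$ restricted vertices, and the claim follows again.
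\end{proof}

\subsection*{A change of clock}
We measure time by
\[
u(T):=\frac1n\sum_{i<T}m(i),\qquad\text{and put}\qquad
\sigma_j:=\min\{T:u(T)\ge j\},\quad k_j:=\e^{2j},\quad\lambda_j:=\ln(j+2).
\]
Since $1\le m\le n$, the $\sigma_j$ are bounded stopping times with $j\le u(\sigma_j)<j+1$. Fix an integer $J=J(n)$ with $n^{3/4}\le k_J\ll n$. No constant below depends on the choice of $J$. Failure probabilities of order $k_j/n$ sum to $o(1)$ over $j\le J$.

Let $S_p(T):=\frac1n\sum_xc_T(x)^{p-1}$, so that $S_2$ is the susceptibility. At least $\gamma n$ vertices lie in components of size at least $\alpha(T)$, and so $\alpha(T)\le S_2(T)/\gamma$.

\begin{lemma}\label{lem:clock}
There is a constant $A>1$ such that a.a.s., for all $0\le j\le J$,
\[
k_j/A<\alpha(\sigma_j)\le Ak_j,\qquad S_2(\sigma_j)\le Ak_j,\qquad L_1(\sigma_j)\le Ak_j\ln(n/k_j).
\]
\end{lemma}

\begin{proof}
We write $\Delta$ for the change from $T$ to $T+1$, and $\E_T$ for the expectation given the first $T$ steps. Note that $\Delta u=m(T)/n$ is determined by these steps. Let $X:=c_T(v)$ and $Y:=c_T(w)$. Given the first $T$ steps, they are independent, with $\E_TX^{p-1}=S_p$, $\E_TY=n\Delta u$ and $Y\le\alpha$.

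Let $\theta$ be the first $T$ with $T=\sigma_J$ or $S_2(T)>2\e^{2u(T)}$. For $T<\theta$ we have
\begin{equation}\label{eq:theta}
\alpha\le2\e^{2u}/\gamma\qquad\text{and}\qquad\Delta u\le\alpha/n=o(1).
\end{equation}

\emph{An exponential moment.} Put $z(T):=\frac\gamma{40}\e^{-2u(T)}$ and $\Psi(T):=\frac1n\sum_x\e^{z(T)c_T(x)}$. Fix $T<\theta$ and write $\xi_x:=z(T)c_T(x)$. By \eqref{eq:theta} we have $z\alpha\le1/20$, and hence $\xi_x\Delta u\le zn\cdot\alpha/n\le1/20$.

We first replace $z=z(T)$ by $z'=z\e^{-2\Delta u}$, keeping the graph fixed. This lowers $\xi_x$ by an amount between $1.9\,\xi_x\Delta u$ and $0.1$. So it lowers $\e^{\xi_x}$ by at least $1.8\,\xi_x\e^{\xi_x}\Delta u$. We then insert the edge. This increases $\Psi$ by at most
\[
\frac1n\Big(X\e^{z'X}(\e^{z'Y}-1)+Y\e^{z'Y}(\e^{z'X}-1)\Big)\le1.1\,\frac Yn\,(zX+1)\e^{zX}.
\]
Since $(2.1-0.7\xi)\e^\xi\le6$ for all $\xi$, we obtain
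\[
\E_T\Delta\Psi\le\Delta u\cdot\frac1n\sum_x(1.1-0.7\xi_x)\e^{\xi_x}\le(6-\Psi)\Delta u.
\]
As $\e^{\Delta u}(1-\Delta u)\le1$, it follows that $\E_T\Delta(\e^u\Psi)\le6\e^{u+\Delta u}\Delta u$. We sum this up to $\theta_j:=\min\{\sigma_j,\theta\}$ and use $S_p\le(p-1)!\,z^{1-p}\Psi$. This gives
\begin{equation}\label{eq:moments}
\E\big[\e^{u(\theta_j)}\Psi(\theta_j)\big]=O(\e^j)\qquad\text{and}\qquad\E[S_p(\theta_j)]=O(k_j^{p-1})\quad(p=3,5).
\end{equation}

\emph{Two martingales.} If the step merges two components, then $\Delta S_2=2XY/n$ and $\Delta S_3=3XY(X+Y)/n$. Otherwise both changes vanish. Consequently
\begin{equation}\label{eq:drift}
2(S_2-\alpha^2/n)\Delta u\le\E_T\Delta S_2\le2S_2\Delta u,\qquad\E_T\Delta S_3\le3(S_3+\alpha S_2)\Delta u.
\end{equation}
Using $\alpha^2S_3\le S_2^2S_3/\gamma^2\le S_5/\gamma^2$, we also get $\E_T(\Delta S_p)^2=O(S_{2p-1}\,\alpha\,\Delta u/n)$ for $p=2,3$. For these two values of $p$, let $Q_p$ be the martingale that starts at $0$, is stopped at $\theta$, and has increments
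\[
\e^{-pu(T+1)}(\Delta S_p-\E_T\Delta S_p).
\]
Since $S_{2p-1}$ is nondecreasing, \eqref{eq:theta} and \eqref{eq:moments} show that the steps with $\theta_i\le T<\theta_{i+1}$ contribute $O(k_i^{-p}\cdot k_i^{2p-2}\cdot k_i/n)$ to its variance. Hence $\E[Q_p(\sigma_j)^2]=O(k_j^{p-1}/n)$. By the inequalities of Doob and Chebyshev, a.a.s.
\[
\max_T|Q_2(T)|\le0.1\qquad\text{and}\qquad|Q_3(\sigma_j)|\le0.1\,\e^j\quad\text{for all }j\le J.
\]
Assume from now on that these bounds hold.

By \eqref{eq:theta} and \eqref{eq:drift}, $|\E_T\Delta(\e^{-2u}S_2)|=O(\alpha\Delta u/n)$ for $T<\theta$. These terms sum to $O(k_J/n)=o(1)$. Therefore
\begin{equation}\label{eq:S2}
0.8\,\e^{2u(T)}\le S_2(T)\le1.2\,\e^{2u(T)}\qquad\text{for all }T\le\theta.
\end{equation}
In particular $\theta=\sigma_J$, and the upper bounds on $S_2(\sigma_j)$ and $\alpha(\sigma_j)$ follow.

\emph{The lower bound on $\alpha$.} We may assume $j\ge2$, because $\alpha\ge1$. By \eqref{eq:drift} and \eqref{eq:S2}, $\E_T\Delta(\e^{-3u}S_3)\le4\e^{-u}\alpha\Delta u$. On the other hand $S_3\ge S_2^2$, so $\e^{-3u}S_3\ge0.64\,\e^j$ at step $\sigma_j$. Thus
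\[
\sum_{T<\sigma_j}\e^{-u(T)}\alpha(T)\Delta u\ge\tfrac14\big(0.64\,\e^j-1-0.1\,\e^j\big)\ge0.1\,\e^j.
\]
By \eqref{eq:theta}, the terms with $u(T)<j-r$ contribute at most $(2/\gamma)\e^{j-r+1}$. This is below $0.05\,\e^j$ for a suitable constant $r$. The remaining terms contribute at most $(r+1)\e^{r-j}\alpha(\sigma_j)$. Hence $\alpha(\sigma_j)=\Omega(k_j)$.

\emph{The largest component.} By \eqref{eq:moments} and Markov's inequality, the event that $\theta_j=\sigma_j$ and $\Psi(\sigma_j)>n/k_j$ has probability $O(k_j/n)$. So a.a.s.\ $L_1\e^{zL_1}\le n\Psi\le n^2/k_j$ at every step $\sigma_j$ with $j\le J$. At such a step, either $L_1\le k_j$ or $L_1\le2z^{-1}\ln(n/k_j)=O(k_j\ln(n/k_j))$.
\end{proof}

\subsection*{The duration of a scale}
We call the steps from $\sigma_j$ to $\sigma_{j+1}$ \emph{scale $j$}, and put
\[
s_j:=k_j/A,\qquad h_j:=\sigma_{j+1}-\sigma_j,\qquad d_j:=D(s_j,\sigma_{j+1}).
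\]
By Lemma~\ref{lem:clock}, a.a.s.\ $\sigma_J<\tau$, and for all $j<J$ we have $d_j>0$ and
\begin{equation}\label{eq:du}
\frac34\le\frac1n\sum_{\sigma_j\le T<\sigma_{j+1}}m(T)\le2.
\end{equation}
The upper bound in \eqref{eq:du} holds deterministically. Below, we apply probability estimates at step $\sigma_j$ on the event that their hypotheses hold at that step. Only afterwards do we intersect with the a.a.s.\ events already established, so we never condition on the future.

\begin{lemma}\label{lem:duration}
There is a constant $a_1>0$ such that a.a.s.
\[
h_j\ge\frac{a_1n}{k_jd_j}\quad(0\le j<J)\qquad\text{and}\qquad h_{j}\le\frac{2n}{s_{j-1}d_{j-1}}\quad(1\le j<J).
\]
\end{lemma}

\begin{proof}
The second bound follows from \eqref{eq:m} and \eqref{eq:du}. For the first, suppose that $s_j<\alpha(\sigma_j)$. All sums below run over $\sigma_j\le T<\sigma_{j+1}$. Let $m'(T)$ be the contribution to $m(T)$ of the vertices in components of size at most $s_j$. Let $Z_T:=c_T(w)/n$ if $c_T(w)\le s_j<c_T(v)$, and $Z_T:=0$ otherwise.

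Step $T+1$ increases $D(s_j,\cdot)$ by at least $Z_T$, so $\sum Z_T\le d_j$. Moreover,
\[
\E_TZ_T\ge\gamma m'(T)/n\qquad\text{and}\qquad\sum\E_TZ_T^2\le\sum s_jm(T)/n^2\le2s_j/n.
\]
We apply Chebyshev's inequality to the martingale $\sum(Z_T-\E_TZ_T)$. Except with probability $O(k_j/n)$, it gives $\sum m'(T)/n\le d_j/\gamma+1/8$. Since $m(T)\le m'(T)+\alpha(T)D(s_j,T)n/b$, Lemma~\ref{lem:clock} and \eqref{eq:du} yield
\[
\frac34\le\frac{d_j}\gamma+\frac18+\frac{Ak_{j+1}d_jh_j}b.
\]
This proves the claim if $d_j\le\gamma/8$. If $d_j>\gamma/8$, it suffices to note that $h_j\ge3n/(4Ak_{j+1})$, by \eqref{eq:m} and \eqref{eq:du}.
\end{proof}

Next we show that $d_j$ cannot decrease quickly. If $d_j$ is small, then scale $j$ is long, and so almost no component is left behind.

\begin{lemma}\label{lem:lower}
There are constants $a_2,A_1>0$ such that a.a.s.
\[
d_j\ge a_2/\lambda_j\quad(0\le j<J)\qquad\text{and}\qquad\tau-\sigma_j\le A_1n\lambda_j/k_j\quad(0\le j\le J).
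\]
In particular, a.a.s.\ $\tau=O(n)$.
\end{lemma}

\begin{proof}
Put $\delta_j:=a_2/\lambda_j$, and for $j\ge1$ put
\[
\eta_j:=a_2(j+2)^{-2}\le\delta_{j-1}-\delta_j,\qquad g_j:=\lceil a_1n/(k_j\delta_j)\rceil.
\]
Choose $a_2$ so small that $\delta_0\le\beta/2$ and, for all $j\ge1$,
\[
\e^{-\gamma s_{j-1}g_j/n}\le(j+2)^{-\gamma a_1/(\e^2Aa_2)}\le(j+2)^{-2}\eta_j.
\]
For $1\le j<J$, apply Lemma~\ref{lem:survive}(a) at step $\sigma_j$, with $s=s_j$ and $h=g_j$, to the components with size in $(s_{j-1},s_j]$. Call the resulting variable $Y_j$. Here $\mu\le(j+2)^{-2}\eta_jn\le\eta_jn/2$. The two assertions of Lemma~\ref{lem:survive}(a), with Markov's inequality for the first, give
\[
\Pr[Y_j>\eta_jn]\le\min\big\{(j+2)^{-2},\,4s_j/(\eta_j^2n)\big\}.
\]
Use the second bound if $k_j\le\sqrt n$, and the first otherwise. The sum over $j$ is then $o(1)$, so a.a.s.\ $Y_j\le\eta_jn$ for all $j$.

We now prove $d_j\ge\delta_j$ by induction. As $s_0<1$, we have $d_0=b/n\ge\delta_0$. Suppose that $d_{j-1}\ge\delta_{j-1}$ but $d_j<\delta_j$. Then $h_j\ge g_j$ by Lemma~\ref{lem:duration}, and hence
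\[
d_j\ge D(s_j,\sigma_j+g_j)\ge D(s_{j-1},\sigma_j)-Y_j/n\ge\delta_{j-1}-\eta_j\ge\delta_j,
\]
a contradiction.

For the second claim, apply Lemma~\ref{lem:merge} at step $\sigma_j$. Take $(s,\delta)=(s_{j-1},\delta_{j-1})$ if $j\ge1$, and $(s,\delta)=(s_0,\delta_0)$ if $j=0$. The failure probability is $O(k_j/n)$.
\end{proof}

The matching upper bound holds even at step $\tau$. Each short scale leaves many vertices behind, and there are only $n$ vertices.

\begin{lemma}\label{lem:upper}
There is a constant $A_2$ such that a.a.s.\ $D(s_j,\tau)\le A_2/\lambda_j$ for all $0\le j\le J$.
\end{lemma}

\begin{proof}
Let $J':=\lfloor\frac14\ln n\rfloor$. Since $D(s,\tau)\le1$ is nonincreasing in $s$ and $\lambda_J\le2\lambda_{J'}$, it suffices to consider $j_0\le j\le J'$, where $j_0$ is a large constant. We use Lemma~\ref{lem:survive} only at steps $\sigma_i$ with $i\le J'$, with $\eps=n^{-1/10}$, $s=O(\sqrt n)$ and $h=\Omega(\sqrt n)$. Each application fails with probability $O(n^{-3/10})$, so a.a.s.\ all of them succeed.

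\emph{Finding a slow index.} Let $A':=2A/\gamma$ and $a_3:=1/(2\kappa A')$. By Lemma~\ref{lem:clock}, at step $\sigma_i$ at least $\gamma n$ vertices lie in components of size greater than $s_i$, and at most $nS_2/(A'k_i)\le\gamma n/2$ lie in components of size greater than $A'k_i$. Apply Lemma~\ref{lem:survive}(b) to the components with size in $(s_i,A'k_i]$, with $h=\lfloor a_3n\lambda_i/k_i\rfloor$. Those that are still components $h$ steps later have total size at least
\[
\frac{\gamma n}2\,\e^{-\lambda_i/2}-\eps n\ge\frac{\gamma n}{4\sqrt{i+2}}.
\]
Call $i\le J'$ \emph{fast} if $\tau-\sigma_i\le a_3n\lambda_i/k_i$, and \emph{slow} otherwise. If $i$ is fast, then all these components are present in $\cR(\tau)$. Each size belongs to only $O(1)$ of the intervals $(s_i,A'k_i]$. Counting the vertices of $\cR(\tau)$, we get
\[
\sum_{i\text{ fast}}(i+2)^{-1/2}=O(1).
\]
So if $j_0$ is large enough, there is a slow index $i$ with $j/4\le i\le j/2$.

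\emph{Finding a long scale.} Choose an integer constant $r$ such that $A_1\lambda_{q+r}\e^{-2r}\le a_3\lambda_q/2$ for all $q\ge0$, and assume $j_0\ge4r$. By Lemma~\ref{lem:lower}, $\tau-\sigma_{i+r}\le a_3n\lambda_i/(2k_i)$. As $i$ is slow, there is an index $p$ with $i\le p+1<i+r$ and $h_{p+1}\ge a_3n\lambda_i/(2rk_i)$. We now use the second and then the first bound of Lemma~\ref{lem:duration}. For some constant $A_3$ they give
\begin{equation}\label{eq:p}
d_p\le\frac{A_3}{\lambda_p}\qquad\text{and}\qquad h_p\ge\frac{a_1n\lambda_p}{A_3k_p}.
\end{equation}

\emph{Passing to step $\tau$.} For every $q\le J'$, apply Lemma~\ref{lem:survive}(c) at step $\sigma_q$ with the deterministic parameters
\[
s=s_q,\qquad h=\lceil a_1n\lambda_q/(A_3k_q)\rceil,\qquad H=\max\{h,\lceil A_1n\lambda_q/k_q\rceil\}.
\]
Note that $H/h=O(1)$. For $q=p$ we have $\sigma_p+h\le\sigma_{p+1}$ by \eqref{eq:p}, and $\tau\le\sigma_p+H$ by Lemma~\ref{lem:lower}. Therefore
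\[
D(s_p,\tau)\le D(s_p,\sigma_p+H)=O(d_p+\eps)=O(1/\lambda_p).
\]
Since $j/4-1\le p\le j$, this gives $D(s_j,\tau)\le D(s_p,\tau)=O(1/\lambda_j)$.
\end{proof}

For $j<J$ we have $d_j\le D(s_j,\tau)$, and $\lambda_j=\Theta(\ell(k_j))$. Hence Lemmas~\ref{lem:duration}--\ref{lem:upper} show that a.a.s.
\begin{align}
h_j&=\Theta(n\lambda_j/k_j)\quad\text{and}\quad\tau-\sigma_j=\Theta(n\lambda_j/k_j)&&\text{for all }0\le j<J,\label{eq:time}\\
D(k,\tau)&=\Theta(1/\ell(k))&&\text{for all }1\le k\le s_{J-1}.\label{eq:D}
\end{align}
It remains to bound the largest component from below.

\begin{lemma}\label{lem:largest}
A.a.s.\ $L_1(\sigma_{j+1})=\Omega(k_j\ln(n/k_j))$ for all $1\le j<J$.
\end{lemma}

\begin{proof}
Put $s:=s_{j-1}$, $\delta:=a_2/\lambda_{j-1}$ and $N:=n/s$. Note that $N\to\infty$, uniformly in $j$. By Lemma~\ref{lem:lower} and \eqref{eq:time}, a.a.s.\ for all $j$ we have $D(s,\sigma_j)\ge\delta$ and $h_j\ge g:=8aN/\delta$, where $0<a\le1/4$ is a constant. Let $I:=\lfloor\ln N/(2\ln(\e/a))\rfloor$. It suffices to show that if $D(s,\sigma_j)\ge\delta$, then $L_1$ exceeds $Is$ within the next $g$ steps, except with probability $O(1/N)$.

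Define $q_1:=\gamma n$ and $q_{i+1}:=a(i/I)q_i$. Since $I!\ge(I/\e)^I$, for $1\le i\le I$ we have
\[
q_i\ge q_I\ge\gamma n(a/\e)^I\ge\gamma s\sqrt N\ge4Is.
\]
After step $\sigma_j$ we run $I-1$ rounds, each of $\lfloor g/I\rfloor\ge g/(2I)$ steps. The first round starts with $N_{>s}\ge q_1$.

Suppose that round $i$ starts with $N_{>is}\ge q_i$. Call a step a success if it merges a component with size in $(is,(i+1)s]$ and a component of size greater than $s$. Each success raises $N_{>(i+1)s}$ by at least $is$. Suppose that currently $L_1\le Is$ and $N_{>(i+1)s}<q_{i+1}\le q_i/4$. Then, whichever $w$ is drawn, at least $q_i/2$ vertices lie in components with size in $(is,(i+1)s]$ that do not contain $w$. So the step succeeds with probability at least $\delta q_i/(2n)$. We have
\[
\frac g{2I}\cdot\frac{\delta q_i}{2n}=\frac{2aq_i}{Is},
\]
and $aq_i/(Is)$ successes are enough to reach $N_{>(i+1)s}\ge q_{i+1}$. By the Chernoff bound, the round ends with $L_1>Is$ or $N_{>(i+1)s}\ge q_{i+1}$, except with probability at most $\exp(-a\gamma\sqrt N/(4I))$.

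These failure probabilities sum to $O(1/N)$ over the rounds. If no round fails, then at the end $L_1>Is$ or $N_{>Is}\ge q_I>0$, and the latter also gives $L_1>Is$.
\end{proof}

We can now assemble the proofs of the main result and its corollary.

\begin{proof}[Proof (of Theorem~\ref{thm:main})]
Choose $J$ with $C\ll k_J$. Let $j_-$ be the largest index with $Ak_{j_-}<C$, and $j_+$ the smallest index with $s_{j_+}\ge C$. If $C_0$ is large, then $2\le j_-<j_+<J$. Also $k_{j_\pm}=\Theta(C)$. By Lemma~\ref{lem:clock}, a.a.s.\ $\sigma_{j_-}<T_C\le\sigma_{j_+}$. Now (i) follows from Lemmas~\ref{lem:clock} and~\ref{lem:largest}, and (ii) follows from \eqref{eq:time}.

For (iii) put $x:=n/h$, so that $x\to\infty$. A step increases $N_{>k}$ by at most $2k$. Taking $k=\sqrt x$ in \eqref{eq:D}, we get
\[
L_1(\tau+h)\le N_{>k}(\tau)+2kh\le n-b+O(n/\ln\ln x)+2n/\sqrt x.
\]
This is the upper bound. For the lower bound take $k=x\sqrt{\ln\ln x}$. Since $h\ge\ln\ln n$, we have $k\ll n$, and we may choose $J$ with $k\ll k_J$. By \eqref{eq:D}, $N_{>k}(\tau)=n-b+\Theta(n/\ln\ln x)$. The bound of Lemma~\ref{lem:after}, applied at step $\tau$, is
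\[
n\e^{-\gamma\sqrt{\ln\ln x}}=o(n/\ln\ln x).
\]
By Markov's inequality, a.a.s.\ $L_1(\tau+h)\ge N_{>k}(\tau)-o(n/\ln\ln x)$.
\end{proof}

\begin{proof}[Proof (of Corollary~\ref{cor:window})]
For (i) let $x:=K/\ln(n/K)$. Then $1\le x\ll n$ and $\ln(n/x)\sim\ln(n/K)$. Let $M$ be a large constant. By Theorem~\ref{thm:main}(i), a.a.s.\ $\tau_K\le T_{Mx}$, and also $\tau_K\ge T_{x/M}$ if $x/M\ge C_0$. We now use Theorem~\ref{thm:main}(ii), together with $\tau=O(n)$ in the case $x/M<C_0$, and obtain $\tau-\tau_K=\Theta(n\ell(x)/x)$. Finally, $\ell(x)=\Theta(\ell(K/\ln n))$. Indeed, $K/\ln n\le x\le2K/\ln n$ if $K\le\sqrt n$, and otherwise both sides have order $\ln\ln n$.

For (ii) we may assume $\omega\le\ln n$. The upper bound follows from (i) with $K=n/\sqrt\omega$. For the lower bound, \eqref{eq:D} gives a constant $A_4$ such that a.a.s.\ $D(\sqrt n,\tau)\le A_4/\ln\ln n$. Call step $T+1$ \emph{large} if $D(\sqrt n,T)\le A_4/\ln\ln n$ and $c_T(w)>\sqrt n$. Each step is large with conditional probability $O(1/\ln\ln n)$. So a.a.s.\ none of the $h:=\lfloor\omega^{-1}\ln\ln n\rfloor$ steps after $\tau_{\eps n}$ is large. In that case each of them, up to and including step $\tau$, increases $L_1$ by at most $\sqrt n$. Since $L_1(\tau_{\eps n})\le2\eps n$ and $2\eps n+h\sqrt n<\gamma n$, we conclude that $\tau>\tau_{\eps n}+h$.
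\end{proof}

\section{Proof of the Scaling Limit}\label{sec:limit}

In this section $tn$ stands for $\lfloor tn\rfloor$. Consider the equations
\begin{equation}\label{eq:ode}
\rho_k'=-k\rho_k-kr_k+k\sum_{i+j=k}\rho_ir_j,\qquad
r_k:=\frac{\min\{F_k,\beta\}-\min\{F_{k-1},\beta\}}\beta\qquad(k\ge1),
\end{equation}
where $F_k:=\rho_1+\dots+\rho_k$, $F_0:=0$, $\rho_1(0)=1$ and $\rho_k(0)=0$ for $k\ge2$. The $k$th equation involves only $\rho_1,\dots,\rho_k$, and it is globally Lipschitz in $\rho_k$. By induction, the system has a unique solution on $[0,\infty)$.

We use Wormald's differential equation method \cite[Theorem~5.1]{Wormald} in the following form. Suppose that a fixed number of random variables of size $O(n)$ have bounded one-step changes, and that their conditional expected changes equal, up to a uniform $o(1)$, locally Lipschitz functions of the variables divided by $n$. Then the variables, with values and time rescaled by $n$, converge in probability to the solution of the corresponding differential equations with the limiting initial values, uniformly on compact intervals.

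The number of vertices in components of size $k$ changes by at most $2k$ per step. Its expected change is the right-hand side of \eqref{eq:ode}, evaluated at the current proportions, up to an error $O(k^2/n)$. So for each fixed $k$,
\begin{equation}\label{eq:dem}
N_{>k}(tn)/n\to1-F_k(t)\quad\text{in probability, uniformly on compact intervals.}
\end{equation}
It follows that $\rho_k\ge0$, and that $F_k$ is nonincreasing and $2k$-Lipschitz. Moreover, $\rho_1'\ge-(1+1/\beta)\rho_1$, and $\rho_k'\ge-k(1+1/\beta)\rho_k+k\rho_{k-1}r_1$ for $k\ge2$. Hence $\rho_k(t)>0$ for all $k$ and all $t>0$.

\begin{proof}[Proof (of Theorem~\ref{thm:limit})]
Define
\[
f(t):=1-\sum_{k\ge1}\rho_k(t)=\inf_k\big(1-F_k(t)\big),\qquad t_c:=\inf\{t:f(t)\ge\gamma\}.
\]
The function $f$ is nondecreasing and upper semicontinuous, hence right-continuous. Since $f\le1-F_1$, we have $t_c>0$.

\emph{The critical time.} If $t<t_c$, then $F_k(t)>\beta$ for some $k$. So a.a.s.\ $\alpha(tn)\le k$, and thus $tn<\tau$. As $\tau=O(n)$, this also shows that $t_c<\infty$. If $t>t_c$, then $F_k(t)<F_{k+1}(t)\le\beta$ for every $k$. So a.a.s.\ $T_C\le tn$ for every constant $C$, and Theorem~\ref{thm:main}(ii) gives $\tau\le tn+O(n\ln\ln C/C)$. Letting $C\to\infty$, we see that $\tau/n\to t_c$ in probability.

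\emph{Before the transition.} Let $t=t_c-\eps\ge0$ with $\eps>0$. By \eqref{eq:time}, a.a.s.\ $tn\le\sigma_j$ for some constant $j=j(\eps)$. Lemma~\ref{lem:clock} gives $L_1(tn)=o(n)$ and $S_2(tn)\le Ak_j$. The latter implies $1-F_k(t)\le Ak_j/k$ for all $k$, so $f(t)=0$. Now let $\eps$ be small, and put $y:=\eps^{-1}\ln\ln(1/\eps)$. By Theorem~\ref{thm:main}(ii), a.a.s.\ $T_{y/M}\le tn\le T_{My}$ for a constant $M$ that does not depend on $\eps$. Theorem~\ref{thm:main}(i) then gives $L_1(tn)=\Theta(y\ln n)$.

\emph{The height of the jump.} For fixed $k$, \eqref{eq:dem} and $\tau/n\to t_c$ show that $D(k,\tau)\to\beta-F_k(t_c)$ in probability. By \eqref{eq:D},
\begin{equation}\label{eq:Fc}
\beta-F_k(t_c)=\Theta(1/\ell(k))\qquad\text{for all }k\ge1.
\end{equation}
Letting $k\to\infty$ gives $f(t_c)=1-\beta$.

\emph{Continuity.} Let $t>t_c$ and $0<2\eta<t-t_c$. Apply Lemma~\ref{lem:survive}(c) at step $(t-2\eta)n$, with $s=k$, $h=\lfloor\eta n\rfloor$, $H=2h$ and $\eps=n^{-1/4}$. Letting first $n\to\infty$ and then $k\to\infty$, we get
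\[
f(t)-f(t-2\eta)\le\frac{2\kappa}\gamma\big(f(t-\eta)-f(t-2\eta)\big).
\]
The right-hand side tends to $0$ as $\eta\to0$, because a monotone function has left limits. So $f$ is also left-continuous at $t$.

\emph{After the transition.} Let $t_c<t'<t$. Since $L_1\le\max\{k,N_{>k}\}$ for every $k$, \eqref{eq:dem} shows that a.a.s.\ $L_1(tn)/n\le f(t)+o(1)$. Lemma~\ref{lem:after}, applied at step $\max\{\tau,t'n\}$, which a.a.s.\ equals $t'n$, gives
\begin{equation}\label{eq:super}
f(t)\ge\liminf_{n\to\infty}\E[L_1(tn)]/n\ge1-F_k(t')-\e^{-\gamma k(t-t')}.
\end{equation}
Let $k\to\infty$ and then $t'\to t$. By continuity, the right-hand side tends to $f(t)$. Together with the a.a.s.\ upper bound, this shows that $L_1(tn)/n\to f(t)$ in probability.

Finally let $t=t_c+\eps$. We let $t'\to t_c$ in \eqref{eq:super} with $k=\lceil\eps^{-2}\rceil$, and we use the Lipschitz bound for $F_{k'}$ with $k'=\lceil\eps^{-1/2}\rceil$. This gives
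\[
1-F_k(t_c)-\e^{-\gamma/\eps}\le f(t_c+\eps)\le1-F_{k'}(t_c)+2k'\eps.
\]
By \eqref{eq:Fc}, both sides equal $1-\beta+\Theta(1/\ln\ln(1/\eps))$ when $\eps$ is small.
\end{proof}

\end{document}
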